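# Discrete Copulas and the False Discovery Rate under Negative Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Benjamini–Hochberg procedure at level $\alpha$ has false discovery rate (FDR) at most $\alpha$ for independent p-values. For negatively dependent p-values, the best known dimension-free bound has order $\alpha\log(1/\alpha)$, and it has been open whether the logarithm is needed. In this paper, we settle the question for negative association, negative regression dependence and negative Gaussian dependence. We realize the polytope of ultramodular discrete copulas by negatively associated p-values, and we show that a linear program over this polytope gives the worst-case FDR up to an additive $O(\alpha)$. The worst case over all dimensions is $\alpha\log(1/\alpha)+O(\alpha)$, and the leading term persists when negative regression dependence is also imposed. For Gaussian copulas with nonpositive correlations, in contrast, the FDR is at most an absolute constant times $\alpha$.

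*Keywords:* false discovery rate, negative association, negative regression, ultramodular discrete copulas, checkerboard extension, Gaussian copula.

## 1. Introduction

Testing many hypotheses at once is routine in genomics, imaging and economics. The standard tool is the *Benjamini–Hochberg (BH) procedure* (Benjamini and Hochberg, 1995). Given p-values $P_1,\dots,P_K$ and a level $\alpha\in(0,1)$, put
$$t_s=\frac{\alpha s}{K},\qquad N(s)=\#\{j:P_j\le t_s\},\qquad R=\max\{s\in\{0,\dots,K\}:N(s)\ge s\}.$$
The procedure rejects the $R$ hypotheses with $P_j\le t_R$. If $V$ of them are true, the *false discovery proportion* is $\mathrm{FDP}=V/\max(R,1)$, and the *false discovery rate* is $\mathrm{FDR}=E[\mathrm{FDP}]$.

The guarantee depends on the copula of the p-values. Benjamini and Yekutieli (2001) proved that $\mathrm{FDR}\le\alpha$ under positive regression dependence. They also proved that $\mathrm{FDR}\le\alpha h_K$ under arbitrary dependence, where $h_K=1+\frac12+\dots+\frac1K$; see Guo and Rao (2008) for sharpness. Su (2018) showed that the worst case has order $\alpha\log(1/\alpha)$ when the null p-values are independent and the others are chosen by an adversary.

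Less is known about *negative* dependence, which arises in sampling without replacement and other forms of competition. It can make the procedure anti-conservative (Hochberg and Rom, 1995). Chi, Ramdas and Wang (2025) proved the first dimension-free bound,
$$\mathrm{FDR}\le\alpha\big(\log(1/\alpha)+3.18\big),\tag{1}$$
under a weak form of negative dependence. They left open whether the logarithm can be removed, in general or under a stronger form. The adversarial examples above do not decide this, because they impose no negative dependence on the non-null p-values.

The Gaussian case has recently received much attention. Dobriban (2026) showed that the FDR can exceed $\alpha$ for correlated two-sided tests. For unrestricted correlations, Lei (2026) showed that $\mathrm{FDR}/\alpha$ is unbounded, and Wei (2026) proved an upper bound of order $\alpha\log(1/\alpha)$. Shang and Guo (2026) gave a dimension-free bound under a decay condition on the correlations. For nonpositive correlations, Lyu and Wang (2026) obtained $\alpha+\alpha^2/2+O(\alpha^3)$ when all hypotheses are true. To our knowledge, (1) remained the best bound for nonpositive correlations with arbitrary alternatives.

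In this paper, we determine the order of the worst case under each of these notions. With $\Lambda=\log(1/\alpha)$ and $\alpha\to0$, the results are as follows.

| Assumption on $(P_1,\dots,P_K)$ | Supremum of the FDR over all $K$ |
|---|---|
| weak negative dependence, or negative association | $\alpha\Lambda+O(\alpha)$ |
| negative regression, with or without negative association | $\alpha\Lambda+O(\alpha\log\Lambda)$ |
| Gaussian copula with nonpositive correlations | $\Theta(\alpha)$ |

Our lower bound under negative association can be stated in the framework of Perrone, Solus and Uhler (2018). They observed that on a finite grid, convexity of the sections of a copula is a system of linear inequalities, so that the *ultramodular* discrete copulas form a polytope. One can then optimize over this polytope and return to continuous distributions by *checkerboard extension*. Convexity of sections is a form of negative dependence, and the BH procedure sees only the grid $t_1,\dots,t_K$, so the framework suits our problem. The main task is to lift a bivariate discrete copula to a $K$-variate distribution that is still negatively dependent. The Gaussian upper bound uses a different tool, Gaussian integration by parts.

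The paper proceeds as follows. Section 2 gives the definitions and solves a linear program over the ultramodular polytope. Section 3 contains our first main result (Theorem 2), which identifies the value of this program with the worst-case FDR under negative association. Section 4 treats negative regression dependence (Theorem 4). Section 5 contains our second main result (Theorem 5), the Gaussian bound. The longer proofs are in the Appendix.

## 2. Negative Dependence and Discrete Copulas

In this section, we fix notation and recall the notions that we compare. Write $[n]=\{1,\dots,n\}$. The set $[K]$ is split into a set $\mathcal N$ of $K_0\ge1$ *nulls* and a set $\mathcal A$ of $K_1$ *non-nulls*. Null p-values are uniform on $[0,1]$. As in (1), the marginal distributions of the non-null p-values are unrestricted. We put
$$\beta=\alpha K_0/K,$$
and we call $(t_{s-1},t_s]$ the $s$-th *cell*. The standard normal density and tail function are $\varphi$ and $\bar\Phi$.

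**Definition 1.** A random vector $P=(P_1,\dots,P_K)$ is

- *weakly negatively dependent* if $\Pr(P_i\le t\text{ for all }i\in I)\le\prod_{i\in I}\Pr(P_i\le t)$ for all $t$ and all $I\subseteq[K]$;
- *negatively associated* (NA) if $\mathrm{Cov}(f(P_I),g(P_J))\le0$ for all disjoint $I,J$ and all bounded nondecreasing $f,g$;
- *negatively regression dependent* (NRD) if $E[f(P_I)\mid P_J]$ is a nonincreasing function of $P_J$ for all disjoint $I,J$ and all bounded nondecreasing $f$;
- *negatively Gaussian dependent* if $P_j=g_j(X_j)$, where each $g_j$ is nonincreasing and $X\sim N(0,\Sigma)$ with $\Sigma_{jj}=1$ and $\Sigma_{ij}\le0$ for $i\ne j$. For a null $i$, this means $g_i=\bar\Phi$.

We use the following facts from Joag-Dev and Proschan (1983).

- (J1) Each of these is NA: a uniformly random permutation of $[n]$, the indicator vector of a single categorical variable, and a Gaussian vector with nonpositive correlations.
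- (J2) A union of independent NA vectors is NA.
- (J3) Functions of disjoint sets of coordinates of an NA vector form an NA vector, provided they are all nondecreasing or all nonincreasing.

Thus negative Gaussian dependence implies NA. Both NA and NRD imply weak negative dependence, by induction on $|I|$. NRD does not imply NA (Su and Hu, 2026), so we verify the two properties separately.

### 2.1. A linear program over ultramodular discrete copulas

A *discrete copula* of order $L$ is the distribution function $C=[c_{rs}]_{r,s=0}^L$ of a pair of random variables that are each uniform on $[L]$. It is *ultramodular* if $c_{rs}$ is convex in $r$ and convex in $s$. These matrices form the polytope $\mathrm{UDC}_L$ of Perrone et al. (2018).

Given $C\in\mathrm{UDC}_L$, let $(A,S)$ be a pair such that $(A,L+1-S)$ has distribution function $C$. Then
$$\Pr(A\le r\mid S=s)=L\,(c_{r,L+1-s}-c_{r,L-s}),\tag{2}$$
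and this is nonincreasing in $s$ by convexity. We think of $A$ as the cell of a null p-value, and of $S$ as the number of rejections made if that null is rejected. This leads to the linear functional
$$\lambda(C)=L\,E\Big[\frac{\mathbf 1\{A\le S\}}{S}\Big]=\sum_{s=1}^L\frac{L\,(c_{s,L+1-s}-c_{s,L-s})}{s}.$$
The independence copula has $\lambda=1$.

**Proposition 1.** *The maximum of $\lambda$ over $\mathrm{UDC}_L$ is $h_L$. It is attained at the vertex $c_{rs}=\max(r+s-L,0)/L$.*

*Proof.* By (2), each numerator is at most $1$. The stated matrix is ultramodular and corresponds to $A=S$, so each numerator equals $1$. ∎

### 2.2. Checkerboard extensions

Let $T=(T_1,\dots,T_K)$ take finitely many integer values. For each $j$, assign to the possible values $r$ of $T_j$ disjoint intervals $I_{jr}\subseteq[0,1]$ of positive length, arranged in increasing order. A *checkerboard extension* of $T$ is a vector $P$ whose coordinates, given $T$, are independent and uniform on the intervals $I_{j,T_j}$. The next statement is a multivariate analogue of the extension theorem of Perrone et al. (2018).

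**Proposition 2.** *Checkerboard extension preserves NA, and it preserves NRD.*

*Proof.* Write $P_j=\psi_j(T_j,U_j)$, where the $U_j$ are independent uniform variables, independent of $T$, and $\psi_j$ is nondecreasing in both arguments. NA is preserved by (J2) and (J3).

For disjoint $I,J$ we have $E[f(P_I)\mid P_J]=E[\tilde f(T_I)\mid T_J]$, where $\tilde f(T_I)=E[f(P_I)\mid T_I]$ is nondecreasing if $f$ is. Since $T_J$ is a nondecreasing function of $P_J$, NRD is preserved. ∎

## 3. The Worst Case under Negative Association

We first show that every point of the polytope gives rise to a testing problem.

**Theorem 1.** *Let $1\le L\le\min(K_1+1,1/\beta)$ and $C\in\mathrm{UDC}_L$. There is an NA vector of p-values, with $K_0$ nulls and $K_1$ non-nulls, for which*
$$\mathrm{FDR}\ge(1-\beta)\,\beta\,\lambda(C).$$

At the optimal vertex the construction is simple. We seat $L-1$ non-nulls at random in $L$ seats, and a non-null in seat $s<L$ receives a p-value in cell $s+1$. With probability $\beta L$, a random null takes the free seat $S$ and receives a p-value in cell $S$. Among the first $L$ thresholds, $N(s)\ge s$ then holds only at $s=S$, and typically $\mathrm{FDP}=1/S$. Appendix A gives the details.

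Our first main theorem states that this construction is essentially optimal for all values of the parameters.

**Theorem 2.** *Let $F(K_0,K_1,\alpha)$ be the supremum of the FDR over NA vectors with $K_0$ nulls and $K_1$ non-nulls. Put $L=\min(K_1+1,\lfloor1/\beta\rfloor)$. Then*
$$(1-\beta)\,\beta h_L\;\le\;F(K_0,K_1,\alpha)\;\le\;\beta h_L+\min(9\beta,\,32\beta^2L).$$
*The upper bound holds whenever the null p-values are weakly negatively dependent.*

**Corollary 3.** *For every $\alpha\in(0,1)$,*
$$\alpha(\Lambda-1)\le\sup_{K_0,K_1}F(K_0,K_1,\alpha)\le\alpha(\Lambda+10).$$
*For fixed $K_0$ and $K_1$, we have $F(K_0,K_1,\alpha)/\alpha\to(K_0/K)\,h_{K_1+1}$ as $\alpha\to0$.*

*Proof.* Fix $K_1\ge1/\alpha$ and let $K_0\to\infty$. Since $h_{\lfloor1/\alpha\rfloor}\ge\Lambda$ and $\alpha\Lambda\le1$, the supremum is at least $(1-\alpha)\alpha\Lambda\ge\alpha(\Lambda-1)$. For the upper bound, use $h_L\le1+\log(1/\beta)$ and the monotonicity of $x(10+\log(1/x))$ on $(0,1)$. The limit follows because $L=K_1+1$ for small $\alpha$. ∎

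Hence (1) is sharp up to the value of its additive constant, even under negative association.

**Remark 1 (Statistical interpretation).** The inflation is visible at ordinary levels. For $\alpha=0.05$, $K=1000$ and $K_1=19$, we have $L=20$, and Theorem 2 gives NA p-values with $\mathrm{FDR}>0.16$. Moreover, for $K_1=\lfloor K/\log K\rfloor$ the limit in Corollary 3 is $(1-o(1))h_K$ as $K\to\infty$. So a correction factor that is valid at all levels under NA must asymptotically be as large as the Benjamini–Yekutieli factor for arbitrary dependence.

## 4. The Worst Case under Negative Regression Dependence

Positive regression dependence guarantees $\mathrm{FDR}\le\alpha$, so its negative counterpart is a natural candidate for removing the logarithm. It does not even lower the leading constant.

**Theorem 4.** *Let $K_1\ge1$ and $1\le L\le\min(K_1+1,1/\beta)$. There is a vector of p-values that is both NA and NRD and satisfies*
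$$\mathrm{FDR}\ge\beta h_L\big(1-2\beta L-L^2/K_1\big).$$
*Consequently, for $\alpha\le e^{-2}$, the supremum of the FDR over all $K$ and all vectors that are both NA and NRD lies between $\alpha(\Lambda-\log\Lambda-2)$ and $\alpha(\Lambda+10)$.*

The proof, in Appendix B, replaces the random seating by a balls-and-bins experiment of the kind studied by Dubhashi and Ranjan (1998). Each hypothesis is a bin, and its p-value records the first time the bin is hit.

## 5. Gaussian Copulas with Nonpositive Correlations

In the preceding examples, the non-nulls detect the exact cell of a small null p-value. Under a Gaussian copula with nonpositive correlations, they are much less sensitive to a typical null. This gives our second main theorem.

**Theorem 5.** *There is an absolute constant $M$ such that $\mathrm{FDR}\le M\alpha$ for every $K$, every $\alpha\in(0,1)$ and every negatively Gaussian dependent vector of p-values.*

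The correlation matrix may be singular, and the non-null marginals are arbitrary. In particular, the theorem covers one-sided z-tests with nonpositive correlations and arbitrary non-null means. By Lei (2026), the condition on the signs cannot simply be dropped.

The proof is in Appendix C. Its main step (Lemma 9) concerns the probability that the non-nulls support about $r$ rejections. On average over the nulls, moving a null statistic by one unit changes this probability by an amount that decays as a power of $r/K$. These changes can then be summed over dyadic values of $r$.

Some constant-factor loss is unavoidable.

**Proposition 3.** *Any constant $M$ in Theorem 5 satisfies $M\ge2$.*

## 6. Discussion

The logarithm in (1) is necessary under weak negative dependence, negative association and negative regression dependence. It is unnecessary for Gaussian copulas with nonpositive correlations. To guarantee a small FDR $q$ in all dimensions, the BH procedure must be run at level $(1+o(1))\,q/\log(1/q)$ in the first three cases, while a level proportional to $q$ suffices in the last.

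Three finer questions remain. We have not optimized $M$, and we do not know whether its best value is $2$. We do not know whether the term $\log\Lambda$ in Theorem 4 is needed. Finally, our lower bounds use the freedom to choose the non-null marginals, so parametric alternatives may allow better bounds.

## Appendix A: Proofs for Section 3

**Lemma 6.** *Let $1\le s\le L\le\min(K,1/\beta)$. Consider a random configuration of p-values in which*

1. *one null p-value is at most $t_s$;*
2. *each cell with index in $\{2,\dots,L\}\setminus\{s+1\}$ contains exactly one non-null p-value, and the other non-null p-values exceed $\alpha$;*
3. *the other $K_0-1$ null p-values are independent and uniform on $(t_L,1]$.*

*Then $R=s$ and $V=1$ with probability at least $1-\beta$.*

*Proof.* We have $N(s)=s$, and $N(r)=r-1$ for $s<r\le L$. At most $L$ of the p-values in (1) and (2) are at most $\alpha$. So the conclusion holds unless, for some $k\ge1$, at least $k$ of the p-values in (3) are at most $t_{L+k}$.

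By Simes (1986), the order statistics of $n$ independent uniform variables satisfy $\Pr(U_{(k)}\le k\gamma\text{ for some }k)\le n\gamma$. After rescaling $(t_L,1]$, the exceptional event therefore has probability at most
$$\frac{(K_0-1)\,t_1}{1-t_L}=\beta\,\frac{K_0-1}{K_0-\beta L}\le\beta.\qquad∎$$

### Proof of Theorem 1

*Construction.* Let $(S_0,\dots,S_{L-1})$ be a uniformly random permutation of $[L]$, and let $U$ be an independent uniform variable. Let $\psi(s,\cdot)$ be the quantile function of the distribution (2). Ultramodularity makes $\psi$ nondecreasing in both arguments. Put $A=\psi(S_0,U)$. Then $(A,S_0)$ has the law of $(A,S)$ in Section 2.1, and $(A,S_1,\dots,S_{L-1})$ is NA by (J1)–(J3).

Independently, choose $\iota\in\mathcal N\cup\{0\}$ with $\Pr(\iota=i)=t_L$ for each null $i$. This is possible because $K_0t_L=\beta L\le1$. Define $T$ as follows.

- For a null $i$, put $T_i=A$ if $\iota=i$, and $T_i=L+1$ otherwise.
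- Give $L-1$ of the non-nulls the values $S_1,\dots,S_{L-1}$, and give any other non-nulls the constant value $L$.

Let $P$ be the checkerboard extension of $T$ with the following intervals.

- For a null, the value $r\le L$ corresponds to cell $r$, and $L+1$ corresponds to $(t_L,1]$.
- For a non-null, the value $r<L$ corresponds to cell $r+1$, and $L$ corresponds to $(\alpha,1]$.

For a null $i$ and $r\le L$ we have $\Pr(T_i=r)=t_L/L=t_1$. Hence $P_i$ is uniform.

*Negative association.* Let $f=f(T_I)$ and $g=g(T_J)$ be nondecreasing, with $I$ and $J$ disjoint. Given $\iota$, the vector $T$ consists of constants and distinct coordinates of an NA vector. So $\mathrm{Cov}(f,g\mid\iota)\le0$.

Since $A<L+1$, we can write
$$E[f\mid\iota]=f_0-d(\iota),\qquad E[g\mid\iota]=g_0-e(\iota).$$
Here $f_0,g_0$ are constants, $d\ge0$ vanishes outside $I$, and $e\ge0$ vanishes outside $J$. Thus $de=0$, and the two conditional means have covariance $-E[d]\,E[e]\le0$. It follows that $\mathrm{Cov}(f,g)\le0$. So $T$ is NA, and so is $P$ by Proposition 2.

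*The FDR.* Condition on $\iota$, $U$ and the permutation. If $\iota\ne0$ and $A\le S_0$, then Lemma 6 applies with $s=S_0$. Therefore
$$\mathrm{FDR}\ge\beta L\,(1-\beta)\,E\big[\mathbf 1\{A\le S_0\}/S_0\big]=(1-\beta)\beta\lambda(C).\qquad∎$$

For the upper bounds we treat $V=1$ and $V\ge2$ separately. This split is due to Dwork, Su and Zhang (2021), who used it for independent nulls. The union bound in the next proof is the one that Chi et al. (2025) apply to the Simes test.

**Lemma 7.** *If the null p-values are weakly negatively dependent, then*
$$E\big[\mathrm{FDP}\cdot\mathbf 1\{V\ge2\}\big]\le\min\big(8\beta,\;16\beta^2(K_1+2)\big).$$

*Proof.* Put $Z=\mathrm{FDP}\cdot\mathbf 1\{V\ge2\}$, let $x>0$, and put $u=\beta/x$. If $V=j\ge2$ and $Z\ge x$, then $R\le j/x$. So some $j$ null p-values are at most $\alpha j/(Kx)$. Using $j!\ge3(j/e)^j$ for $j\ge2$, we get
$$\Pr(Z\ge x)\le\sum_{j\ge2}\binom{K_0}{j}\Big(\frac{\alpha j}{Kx}\Big)^j\le\sum_{j\ge2}\frac{(ju)^j}{j!}\le\frac13\sum_{j\ge2}(eu)^j.$$
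For $u\le1/4$, the right side is at most $e^2u^2/(3(1-e/4))<8u^2$. Hence, for all $x>0$,
$$\Pr(Z\ge x)\le\min(1,16\beta^2/x^2).$$
Integration gives $EZ\le8\beta$.

Since $R\le V+K_1$, every nonzero value of $Z$ is at least $x_0=2/(K_1+2)$. Therefore
$$EZ\le x_0\Pr(Z\ge x_0)+\int_{x_0}^\infty\frac{16\beta^2}{x^2}\,dx\le\frac{32\beta^2}{x_0}=16\beta^2(K_1+2).\qquad∎$$

### Proof of Theorem 2

The lower bound follows from Theorem 1 and Proposition 1.

For the upper bound, put $\rho=\lceil\min_{i\in\mathcal N}P_i/t_1\rceil$. A union bound gives $\Pr(\rho=r)\le\beta$ for each $r$. If $V=1$, then $\mathrm{FDP}=1/R$ and $\rho\le R\le K_1+1$.

Suppose first that $L=K_1+1$. Then the event $V=1$ contributes at most $\beta h_L$ to the FDR. By Lemma 7, the event $V\ge2$ contributes at most $\min(8\beta,32\beta^2L)$.

Otherwise $L=\lfloor1/\beta\rfloor$. Then the event $V=1$ contributes at most
$$E\frac1\rho\le\frac1{L+1}+\beta\sum_{r=1}^L\Big(\frac1r-\frac1{L+1}\Big)=\beta h_L+\frac{1-\beta L}{L+1}\le\beta h_L+\beta^2.$$
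The event $V\ge2$ contributes at most $8\beta$. Since $\beta L\ge1/2$, we have $\beta^2+8\beta\le\min(9\beta,17\beta^2L)$. ∎

## Appendix B: Proofs for Section 4

### Proof of Theorem 4

*Construction.* Let $\omega_1,\dots,\omega_L$ be independent letters from $[K]$. Letter $j$ has probability $p_j=t_1$ if $j$ is a null, and $p_j=(1-\beta)/K_1$ otherwise. Let $T_j$ be the first position of letter $j$, with $T_j=L+1$ if $j$ does not occur.

Put $v_r=1-(1-t_1)^r$, so that $v_r\le t_r$. Let $P$ be the checkerboard extension of $T$ with the following intervals.

- For a null, the value $r\le L$ corresponds to $(v_{r-1},v_r]$, and $L+1$ corresponds to $(v_L,1]$.
- For a non-null, the value $r<L$ corresponds to cell $r+1$. The values $L$ and $L+1$ correspond to the lower and upper halves of $(\alpha,1]$.

For a null $i$ and $r\le L$ we have $\Pr(T_i\le r)=v_r$, so $P_i$ is uniform. By Proposition 2, it suffices to check the two dependence properties for $T$.

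*Negative association.* The indicators $\mathbf 1\{\omega_s=j\}$ are NA by (J1) and (J2). Each $T_j$ is a nonincreasing function of the indicators of letter $j$. Now apply (J3).

*Negative regression.* Fix a proper subset $J\subset[K]$, and call the letters in $J^c$ *outer*. Let $\tau$ be a possible value of $T_J$. Call a position $s\in[L]$ *free* if it differs from every $\tau_j$.

The event $T_J=\tau$ fixes the letters at the positions that are not free. At a free position $s$, it only forbids the letters $j\in J$ with $\tau_j>s$. So the letters remain independent given $T_J=\tau$, and a free position $s$ carries an outer letter with probability
$$\pi(s)=\frac{p(J^c)}{p(J^c)+\sum_{j\in J:\,\tau_j<s}p_j}.$$
Given their positions, the outer letters are independent with law $p(\cdot\mid J^c)$.

Let $\tau'\ge\tau$ be another possible value. Let $s_1<\dots<s_n$ and $s'_1<\dots<s'_{n'}$ be the free positions for $\tau$ and $\tau'$. For $x\le L$, the number of free positions in $[x]$ is $x-\#\{j:\tau_j\le x\}$, and this can only grow when $\tau$ is replaced by $\tau'$. Hence $n'\ge n$, and $s'_k\le s_k$ for $k\le n$. It follows that
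$$\{j:\tau'_j<s'_k\}\subseteq\{j:\tau_j<s_k\},\qquad\text{so}\qquad\pi'(s'_k)\ge\pi(s_k).$$

Couple the two conditional laws so that $s'_k$ carries an outer letter whenever $s_k$ does. In both words, fill the outer positions from left to right using one common independent sequence of outer letters. Every term of that sequence used in the first word is then used in the second word, at the same or an earlier position. Thus $T'_{J^c}\le T_{J^c}$, which proves NRD.

*The FDR.* For $s\in[L]$, let $E_s$ be the event that $\omega_s$ is a null and the other $L-1$ letters are distinct non-nulls. These events are disjoint, and
$$\Pr(E_s)=\beta(1-\beta)^{L-1}\prod_{k=0}^{L-2}\Big(1-\frac k{K_1}\Big).$$
Condition on a word in $E_s$. Conditions (1) and (2) of Lemma 6 hold, and the other null p-values are independent and uniform on $(v_L,1]$.

If $K_0\ge2$, then $v_L\le t_L\le1/2$ and $t_L-v_L\le t_L^2/2$. So the other null p-values all exceed $t_L$ with probability at least $1-K_0t_L^2\ge1-\beta L$. For $K_0=1$ there are no other nulls. Given that they all exceed $t_L$, condition (3) holds. Therefore
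$$\mathrm{FDR}\ge(1-\beta L)(1-\beta)\sum_{s=1}^L\frac{\Pr(E_s)}s\ge\beta h_L\big(1-2\beta L-L^2/K_1\big).$$

Finally, take $L=\lfloor1/(\alpha\Lambda)\rfloor$ and $K_0=K_1^2$, and let $K_1\to\infty$. Since $h_L\ge\Lambda-\log\Lambda$ and $\Lambda\ge2$, the limit of the bound is at least
$$\alpha(\Lambda-\log\Lambda)(1-2/\Lambda)\ge\alpha(\Lambda-\log\Lambda-2).$$
The upper bound is in Corollary 3. ∎

## Appendix C: Proofs for Section 5

Throughout, $c$ denotes an absolute constant that may change from line to line. In proving Theorem 5 we may assume $K_1\ge1$, since otherwise Theorem 2 gives $\mathrm{FDR}\le10\alpha$. In particular, $K\ge2$.

There are thresholds $\theta_{js}\in[-\infty,\infty]$, nonincreasing in $s$, such that $\{P_j\le t_s\}=\{X_j>\theta_{js}\}$ almost surely. As a function of $X$, the FDP is locally constant off the hyperplanes $x_j=\theta_{js}$, and these have probability zero. So the FDR is continuous in $\Sigma$. Replacing $\Sigma$ by $(1-\varepsilon)\Sigma+\varepsilon I$, we may assume that $\Sigma$ is nonsingular.

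Let $\Gamma$ be the inverse of the covariance matrix $\Sigma_{\mathcal A}$ of $X_{\mathcal A}$. For a null $i$, put $a_i=(-\Sigma_{ij})_{j\in\mathcal A}\ge0$, with entries $a_{ij}$. Let $B$ be the matrix with columns $a_i$. Then
$$X_{\mathcal A}=Y_i-X_ia_i,$$
where $Y_i$ is a nondegenerate Gaussian vector independent of $X_i$.

**Lemma 8.** *The following hold.*

1. *$\Gamma\ge I$ entrywise.*
2. *$(Bw)^\top\Gamma Bw\le|w|^2$ for every nonnegative $w\in\mathbb R^{\mathcal N}$.*
3. *$\sum_{i\in\mathcal N}a_{ij}(\Gamma a_i)_j\le1$ for every $j\in\mathcal A$.*

*Proof.* The symmetric matrix $D=I-\Sigma_{\mathcal A}$ has nonnegative entries, and all its eigenvalues are less than $1$. By the Perron–Frobenius theorem its spectral radius is less than $1$. Hence $\Gamma=\sum_{n\ge0}D^n$, which gives (1).

The left side of (2) is the variance of $E[w^\top X_{\mathcal N}\mid X_{\mathcal A}]$. It is at most $\mathrm{Var}(w^\top X_{\mathcal N})$, which is at most $|w|^2$ because the correlations are nonpositive.

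The sum in (3) is a diagonal entry of the nonnegative matrix $\Gamma BB^\top$, so it is at most the spectral radius of that matrix. This equals the spectral radius of the symmetric nonnegative matrix $B^\top\Gamma B$. The latter is attained at a nonnegative eigenvector, so it is at most $1$ by (2). ∎

For $k\ge0$ with $2^{k+1}\le K$, define the increasing set
$$G_k=\Big\{x\in\mathbb R^{\mathcal A}:\ \#\{j:x_j>\theta_{js}\}\ge s-1\ \text{ for some }s\text{ with }2^k\le s<2^{k+1}\Big\}.$$
Put $f_{ik}(z)=\Pr(Y_i-za_i\in G_k)$. This is the conditional probability of $X_{\mathcal A}\in G_k$ given $X_i=z$. It is smooth and nonincreasing in $z$.

**Lemma 9.** *Let $r=2^{k+1}\le K$. For every $z\ge0$,*
$$\sum_{i\in\mathcal N}\big(f_{ik}(z)-f_{ik}(z+1)\big)\le cK(r/K)^{1/8}.$$

*Proof.* Write $G=G_k$, $f_i=f_{ik}$ and $\theta_j=\theta_{j,r-1}$. Every threshold for coordinate $j$ in the definition of $G$ is at least $\theta_j$. Also, $x\in G$ whenever at least $r$ coordinates satisfy $x_j>\theta_j$. Define
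$$F_i(w)=\Pr(X_{\mathcal A}-wa_i\in G)=E f_i(X_i+w),\qquad m_i=\sum_{j\in\mathcal A}\bar\Phi(\theta_j+za_{ij}).$$
Put $m=2\sqrt{rK}\ge2r$ and $\mathcal T=\{i\in\mathcal N:m_i\le m\}$.

*Step 1: nulls outside $\mathcal T$.* The number of $j$ with $X_j>\theta_j+za_{ij}$ has mean $m_i$. By negative association, its variance is at most $m_i$. For $i\notin\mathcal T$, Chebyshev's inequality gives $1-F_i(z)\le4/m_i\le2/\sqrt K$. By monotonicity,
$$1-F_i(z)\ge\bar\Phi(1)\big(1-f_i(z+1)\big)\ge\bar\Phi(1)\big(f_i(z)-f_i(z+1)\big).$$
So these nulls contribute at most $c\sqrt K\le cK(r/K)^{1/8}$. We may now assume that $\mathcal T$ is nonempty.

*Step 2: integration by parts.* We have
$$-F_i'(z)=\int-f_i'(w)\,\varphi(w-z)\,dw\ge\varphi(1)\big(f_i(z)-f_i(z+1)\big).\tag{3}$$
Consider vector fields $b(x)=(b_j(x_j))_{j\in\mathcal A}$ with bounded Lipschitz components. Put
$$\delta(b)=b(X_{\mathcal A})^\top\Gamma X_{\mathcal A}-\sum_jb_j'(X_j),\qquad \mathcal E_i(b)=E\big[\delta(b)\,\mathbf 1\{X_{\mathcal A}\in G+za_i\}\big].$$
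Differentiating the Gaussian density shows that $-F_i'(z)=\mathcal E_i(a_i)$, where $a_i$ is viewed as a constant field.

For a standard Gaussian vector $\xi$ and a bounded Lipschitz field $u$, one has $E(u\cdot\xi-\operatorname{div}u)^2=E|u|^2+E\operatorname{tr}((Du)^2)$ (Nualart, 2006, Proposition 1.3.1). A linear change of variables and the Cauchy–Schwarz inequality give
$$\mathcal E_i(b)^2\le E\,\delta(b)^2=E\big[b^\top\Gamma b\big]+\sum_jE\,b_j'(X_j)^2.\tag{4}$$

We also need a monotonicity property. Let $p$ be the density of $X_{\mathcal A}$. Viewing $\delta(b)$ as a function of $x$, we have $\delta(b)\,p=-\sum_j\partial_j(b_jp)$. With the other coordinates fixed, the section of $G+za_i$ in direction $j$ is empty, the whole line, or a half-line $(y,\infty)$ with $y\ge\theta_j+za_{ij}$. The $j$-th term integrates over this section to $0$ in the first two cases, and to the value of $b_jp$ at $x_j=y$ in the third. Hence
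$$b_j\le\tilde b_j\text{ on }[\theta_j+za_{ij},\infty)\text{ for all }j\quad\Longrightarrow\quad\mathcal E_i(b)\le\mathcal E_i(\tilde b).\tag{5}$$

*Step 3: a cutoff common to all nulls.* Let $\bar a$ be the average of $a_i$ over $i\in\mathcal T$, and put $\eta_j=\theta_j+2z\bar a_j$. Let $\chi_j$ equal $0$ on $(-\infty,\eta_j-1]$, equal $1$ on $[\eta_j,\infty)$, and be linear in between. If $\eta_j$ is infinite, $\chi_j$ is the corresponding constant. Define $b^{(i)}_j=a_{ij}\chi_j$.

We claim that $a_{ij}\le2\bar a_j+b^{(i)}_j$ on $[\theta_j+za_{ij},\infty)$. This is clear if $a_{ij}\le2\bar a_j$. Otherwise $\theta_j+za_{ij}\ge\eta_j$, because $z\ge0$, and so $\chi_j=1$ on that half-line. By (5), (4) and Lemma 8(2),
$$-F_i'(z)\le2\mathcal E_i(\bar a)+\mathcal E_i(b^{(i)})\le2|\mathcal T|^{-1/2}+\mathcal E_i(b^{(i)}).\tag{6}$$

*Step 4: summation over $\mathcal T$.* Put $q_j=\bar\Phi(\eta_j-1)$. Then $E[\chi_j(X_j)\chi_l(X_l)]\le q_j$ for all $l$, and $E\chi_j'(X_j)^2\le q_j$. By (4) and Lemma 8(1),
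$$\mathcal E_i(b^{(i)})^2\le\sum_jq_j\big(a_{ij}(\Gamma a_i)_j+a_{ij}^2\big)\le2\sum_jq_j\,a_{ij}(\Gamma a_i)_j.$$
Lemma 8(3) now gives
$$\sum_{i\in\mathcal T}\mathcal E_i(b^{(i)})^2\le2\sum_jq_j.\tag{7}$$

For each $j$, Markov's inequality shows that at least half of the $i\in\mathcal T$ have $a_{ij}\le2\bar a_j$. For these $i$ we have $\bar\Phi(\eta_j)\le\bar\Phi(\theta_j+za_{ij})$. Averaging over $\mathcal T$ and summing over $j$ gives $\sum_j\bar\Phi(\eta_j)\le2m$. Moreover,
$$q_j=E\big[e^{X_j-1/2}\,\mathbf 1\{X_j>\eta_j\}\big]\le\sqrt{e\,\bar\Phi(\eta_j)}.$$
Hence $\sum_jq_j\le\sqrt{2eKm}\le cK^{3/4}r^{1/4}$. By (6), (7) and the Cauchy–Schwarz inequality,
$$\sum_{i\in\mathcal T}-F_i'(z)\le2\sqrt K+\Big(2K\sum_jq_j\Big)^{1/2}\le cK^{7/8}r^{1/8}.$$
Together with (3) and Step 1, this proves the lemma. ∎

### Proof of Theorem 5

Choose the integer $\ell\ge0$ with $2^\ell\le\min(K,1/\alpha)<2^{\ell+1}$. By Lemma 7, the event $V\ge2$ contributes at most $8\alpha$ to the FDR. Since $\Pr(V\ge1)\le\min(1,K\alpha)$, the event $\{V=1,R\ge2^\ell\}$ contributes at most $2^{-\ell}\min(1,K\alpha)\le2\alpha$. It remains to treat $\{V=1,R<2^\ell\}$, which is empty unless $\ell\ge1$.

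*Reduction to dyadic scales.* Put $\kappa(x)=\max\{k<\ell:x\in G_k\}$. This is well defined because $G_0=\mathbb R^{\mathcal A}$.

Suppose that $V=1$. Then exactly $R-1$ non-null p-values are at most $t_R$. For $R<s\le K$, fewer than $s-1$ are at most $t_s$, since otherwise the rejected null would give $N(s)\ge s$. So if $2^k\le R<2^{k+1}\le2^\ell$, then $\kappa(X_{\mathcal A})=k$. The remaining contribution is therefore at most
$$\sum_{i\in\mathcal N}\sum_{k<\ell}2^{-k}\Pr\big(\kappa(X_{\mathcal A})=k,\ P_i\le t_{2^{k+1}}\big)=\frac{2\alpha}K\int_0^1Q(u)\,du,\tag{8}$$
where
$$Q(u)=\sum_{i\in\mathcal N}\sum_{k<\ell}\Pr\big(\kappa(Y_i-z_ka_i)=k\big),\qquad z_k=\bar\Phi^{-1}(u\,t_{2^{k+1}}).$$
We show that $Q(u)\le cK$ for each $u\in(0,1)$.

*Spacing of the $z_k$.* We have $\bar\Phi(z_k)\le1/K$, so $z_0>\dots>z_{\ell-1}\ge0$. The hazard rate $H=\varphi/\bar\Phi$ is increasing, and $H(z)\ge\max(z,\sqrt{2/\pi})$ for $z\ge0$. Thus
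$$\log K\le-\log\bar\Phi(z_k)\le\log2+z_kH(z_k)\le3H(z_k)^2.$$
The integral of $H$ over $[z_k,z_{k-1}]$ is $\log2$. With $d=\sqrt{\log K}$, we obtain
$$z_{k-1}-z_k\le2/d.\tag{9}$$

*Counting scales.* Fix $i$ and the value of $Y_i$. Call $k$ *active* if $\kappa(Y_i-z_ka_i)=k$. Let $\mathcal J\subseteq\{0,\dots,\ell-1\}$ be an interval with least element $k_0$.

Suppose that $k'<k$ are both active and lie in $\mathcal J$. Then $Y_i-z_ka_i\in G_k$, while $Y_i-z_{k'}a_i\notin G_k$. Since $G_k$ is increasing and $z_{k_0}\ge z_{k'}$, also $Y_i-z_{k_0}a_i\notin G_k$. This applies to every active index in $\mathcal J$ except the first. Taking expectations gives
$$\sum_{k\in\mathcal J}\Pr(k\text{ is active})\le1+\sum_{k\in\mathcal J}\big(f_{ik}(z_k)-f_{ik}(z_{k_0})\big).\tag{10}$$

Split $\{0,\dots,\ell-1\}$ into the two intervals given by $k\ge\ell-d$ and $k<\ell-d$, ignoring either one if it is empty. By (9), $z_{k_0}-z_k$ is at most $2$ on the first interval, and at most $2\ell/d\le3d$ on the second.

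Now sum (10) over the nulls, cover each $[z_k,z_{k_0}]$ by unit intervals starting at $z_k$, and apply Lemma 9. Since $2^\ell\le K$, this gives
$$Q(u)\le2K+cK\sum_{k<\ell}2^{-(\ell-k)/8}+cK(3d+1)\sum_{k<\ell-d}2^{-(\ell-k)/8}\le cK\big(1+(3d+1)2^{-d/8}\big).$$
The function $(3d+1)2^{-d/8}$ is bounded on $[0,\infty)$. Hence $Q(u)\le cK$, and (8) is at most $c\alpha$. ∎

### Proof of Proposition 3

Fix $n\ge1$ and let $m\to\infty$. Take $m$ groups of $n$ nulls, with all null statistics independent. For each group add one non-null $j$, whose statistic $X_j$ is $-n^{-1/2}$ times the sum of the statistics in the group. Then $K=m(n+1)$, and all correlations are nonpositive.

Put $z_-=(\log m)^{3/4}$. Define $\alpha$ by $t_{m+1}=\bar\Phi(z_-)$, and define $z_+$ by $t_1=\bar\Phi(z_+)$. Then $K\alpha\to0$. For each fixed $x>0$,
$$\bar\Phi(z_-)/\bar\Phi(z_-+x)=e^{O(z_-)}=o(m),$$
whereas $\bar\Phi(z_-)/\bar\Phi(z_+)=m+1$. So $z_+-z_-\to\infty$.

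Put $\theta=(z_-+z_+)/(2\sqrt n)$. For a non-null $j$, set $P_j=t_{m+1}$ if $X_j>-\theta$, and $P_j=1$ otherwise. Note that $m\bar\Phi(\theta)\to0$.

Fix a null $i$, and let $j$ be the non-null of its group. With probability tending to $1$, all other null p-values exceed $\alpha$ and all other non-null p-values equal $t_{m+1}$. This event is independent of $X_i$. Within it, we consider two disjoint events.

- The first is $\{P_i\le t_1,\ P_j=1\}$, on which $R=V=1$. Given $X_i\ge z_+$, we have $X_j\le-\theta$ with probability tending to $1$. So this event has probability $(1-o(1))\,t_1$.
- The second is $\{P_i\le t_{m+1},\ P_j=t_{m+1}\}$, on which $R=m+1$ and $V=1$. Given $X_i\ge z_-$, the excess $X_i-z_-$ tends to $0$ in probability, so $X_j>-\theta$ with probability tending to $1$. So this event has probability $(1-o(1))\,t_{m+1}$.

The events for different nulls are disjoint. Summing over the $mn$ nulls gives
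$$\mathrm{FDR}\ge(1-o(1))\,mn\Big(t_1+\frac{t_{m+1}}{m+1}\Big)=(1-o(1))\,\frac{2n}{n+1}\,\alpha.$$
Hence $M\ge2n/(n+1)$ for every $n$, and so $M\ge2$. ∎
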